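\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{\textbf{On global solutions of the modified Vakhnenko--Parkes equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all non-stationary real solutions of the modified Vakhnenko--Parkes equation which conserve the $L^2(\R)$ norm are time reparametrizations of one sine-Gordon flow. To this end we solve the light-cone sine-Gordon equation for arbitrary $L^2$ data, find exactly how much of the norm it loses, and determine the data at which it is well posed in each Sobolev space $H^s$, $s\ge0$. These data are dense, and so are the remaining ones.
\end{abstract}

\section{Introduction}

The modified Vakhnenko--Parkes (MVP) equation
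\begin{equation}
u u_{xxt}-u_xu_{xt}+u^3u_t=0 \label{mvp}
\end{equation}
was proposed by Wazwaz \cite{W} as a variant of the equation of Vakhnenko and Parkes \cite{VP}. Sakovich \cite{S} (see also \cite{SS}) explained its integrability. The quantity $g=u_{xt}^2/u^2+u_t^2$ does not depend on $x$, and where $g\ne0$ one has
\begin{equation}
u=v_x(x,h(t)) \label{av}
\end{equation}
with $h'^2=g$ and with some solution $v$ of the sine-Gordon equation
\begin{equation}
v_{xt}=\sin v . \label{sg}
\end{equation}
This result is local. Moreover, the initial data $u_0=u(\cdot,0)$ do not determine $v$, because $v(0,t)$ can be prescribed at will together with $v_x(x,0)$.

To remove these two limitations, one has to solve \eqref{sg} with data on the whole characteristic $t=0$. That problem was first studied formally, by inverse scattering \cite{AKNS,KN}. Pelinovsky and A.~Sakovich \cite{PS} proved its global well-posedness for small data with $\sin v\in H^1\cap\dot H^{-1}$ and $\sup|v|<\pi/2$. Li and Miller \cite{LM} treated the sharp-line Maxwell--Bloch system, whose real reduction is \eqref{sg}. They constructed solutions for Schwartz data which vanish on a half-line and have no eigenvalues or spectral singularities, and proved uniqueness among the solutions which keep vanishing there. Problems on half-lines were studied in \cite{Sa,K}. We know of no such result for general $u_0\in L^2(\R)$, although $\int u^2dx$ is formally conserved. The spectral theory of these data has an unusual feature: Bilman, Laurens and Miller \cite{BLM} found that the Zakharov--Shabat determinant of a rogue wave of infinite order, which is an $L^2$ potential, is a singular inner function generated by a point mass at the origin.

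We show that a point mass $\tau(u_0)\ge0$ of this kind governs the global behaviour of both \eqref{mvp} and \eqref{sg}. Every $u_0\in L^2$ generates a unique solution of \eqref{sg} for $t\ge0$ with $\cos v\to1$ as $x\to+\infty$, and $\int u^2dx$ decreases along it by exactly $4\min(t,\tau(u_0))$ (Theorem~\ref{t1}). This gives a global form of \eqref{av}, in which $v$ depends on $u_0$ only (Theorem~\ref{t2}). The solution depends continuously on the data precisely where $\tau(u_0)=0$ (Theorem~\ref{t3}).

\section{Global solutions}

\subsection{Solutions and their fluxes}\label{s21}

From now on $u$ is real. We write $\|\cdot\|$ for the norm of $L^2=L^2(\R)$, and $|\cdot|$ for the Euclidean norm of a vector or the operator norm of a matrix. In terms of $p=u_t$, $q=u_{xt}/u$ and $w=q+ip$, the MVP equation reads
\begin{equation}
u_t=\im w,\qquad w_x=iuw, \label{sys}
\end{equation}
and $g=|w|^2$. Smooth solutions of \eqref{sys} satisfy \eqref{mvp}. Conversely, let $u$ be a smooth solution of \eqref{mvp} such that each $u(\cdot,t)$ has zeros of finite order only. Since $q_x=-uu_t$, the quotient $q$ is bounded near each zero and hence extends smoothly across it, so that \eqref{sys} holds everywhere.

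We take \eqref{sys} as the meaning of \eqref{mvp} in general. Precisely, a \emph{solution} on a time interval $I\ni0$ is a pair $(u,w)$ with $u\in C(I;L^2_{\rm loc})$ and $u_0\in L^2$ such that
\begin{equation}
u(t)=u_0+\int_0^t\im w\,dt',\qquad w=\zeta(t)E,\qquad E=\exp\Bigl(i\int_{x_0}^xu\,dy\Bigr) \label{int}
\end{equation}
for some complex $\zeta\in L^1_{\rm loc}(I)$. This notion does not depend on $x_0$, and $x_0=0$ unless we say otherwise. No decay is assumed for $t\ne0$. Solutions can be translated, run backwards by $(u,w)\mapsto(u(x,-t),-w(x,-t))$, and joined end to end. If $|\zeta|=1$ almost everywhere, then $w=e^{iv}$ and $u=v_x$, where $v$ satisfies \eqref{sg} in distributions. In this case we speak of a \emph{sine-Gordon solution}.

On a bounded closed interval $\Omega\ni x_0$, \eqref{int} is an ordinary differential equation in $L^2(\Omega)$ with the global Lipschitz constant $|\Omega|\,|\zeta(t)|$. Hence any $u_0$ and $\zeta$ give exactly one solution on $I$. From $(u^2)_t=-2q_x$ we get
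\begin{equation}
\int_{x_1}^{x_2}\bigl(u(t)^2-u_0^2\bigr)dx=2\int_0^t\bigl(q(x_1,t')-q(x_2,t')\bigr)dt'. \label{bal}
\end{equation}
As $|q|\le|\zeta|$, it follows that $u(t)\in L^2$ and that the \emph{fluxes}
\begin{equation}
h_\pm(t)=\lim_{x\to\pm\infty}\int_0^tq(x,t')\,dt' \label{flux}
\end{equation}
exist. They are locally absolutely continuous, $|h_\pm'|\le|\zeta|$, and
\begin{equation}
\|u(t)\|^2=\|u_0\|^2+2\bigl(h_-(t)-h_+(t)\bigr). \label{norm}
\end{equation}
The norm is thus continuous, and therefore $u\in C(I;L^2)$. For a sine-Gordon solution, $h_\pm(t)\equiv t$ means that $\cos v(x,\cdot)\to1$ in $L^1_{\rm loc}(I)$ as $x\to\pm\infty$. We understand boundary conditions in this sense, which includes pointwise convergence.

We need two more properties of \eqref{int}.

\emph{Stability.} Let $u_0^n\to u_0$ in $L^2$, $|\zeta_n|\le1$, and $\zeta_n\to\zeta$ weakly-$*$ in $L^\infty$. In the identity
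\[
\int_0^t(w^n-w)\,dt'=\int_0^t(\zeta_n-\zeta)E\,dt'+\int_0^t\zeta_n(E_n-E)\,dt',
\]
the first term on the right tends to zero pointwise. It is equicontinuous, so the convergence is locally uniform in $(x,t)$. Gronwall's inequality now gives $u^n\to u$ in $L^2_{\rm loc}$, locally uniformly in $t$, and then $\int_0^tw^n dt'\to\int_0^tw\,dt'$ for all $x$ and $t$.

\emph{Smoothing.} By \eqref{sys}, $\partial_x^{j+1}w=(i\partial_x^ju+Q_j)w$, where $Q_0=0$ and $Q_j$ is a polynomial in $u,\dots,\partial_x^{j-1}u$ without constant term. So a bound for $u$ in $H^j$ gives a bound for $u-u_0$ in $H^{j+1}$. By induction, starting from \eqref{norm}, the $H^{k+1}$ norm of $u(t)-u_0$ is bounded in terms of $\|u_0\|_{H^k}$ and $\int_0^t|\zeta|\,dt'$. Given $s\ge0$, take $k=\lfloor s\rfloor$ and interpolate between $L^2$ and $H^{k+1}$. We see that $u_0\in H^s$ implies $u\in C(I;H^s)$. We also see that, for sine-Gordon solutions whose data converge in $H^s$, convergence in $L^2$ at bounded times implies convergence in $H^s$.

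\subsection{The number $\tau$}\label{s22}

Let $f\not\equiv0$ be a holomorphic scalar, vector or matrix function in $\re z>0$, with $|f(z)|\le e^{C\re z}$ for some $C$. Put
\[
\sigma(f)=\sup_{\re z>0}\frac{\log|f(z)|}{\re z}.
\]
The Ahlfors--Heins theorem \cite{AH}, applied to the subharmonic function $\log|f|$, states that
\begin{equation}
\log|f(z)|=\sigma(f)z+o(z) \label{ah}
\end{equation}
as $z\to+\infty$ along the real axis outside a set of finite logarithmic length. Below, $o(z)$ always has this meaning. Each argument involves finitely many exceptional sets only.

The system \eqref{sys} is the compatibility condition $U_t-V_x+[U,V]=0$ of the usual sine-Gordon Lax pair \cite{AKNS}, $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\begin{equation}
U=\frac12\begin{pmatrix}1/z&-u\\u&-1/z\end{pmatrix},\qquad
V=\frac z2\begin{pmatrix}q&p\\p&-q\end{pmatrix}. \label{lax}
\end{equation}
The origin of the Zakharov--Shabat spectral plane corresponds to $z=\infty$.

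Fix $u\in L^2$ and let $\kappa=\re(1/z)>0$. We look for a solution $\psi_-=e^{x/(2z)}m$ of $\psi_x=U\psi$ with
\[
m_1=1-\frac12\int_{-\infty}^xum_2\,dy,\qquad m_2=\frac12\int_{-\infty}^xe^{(y-x)/z}um_1\,dy .
\]
On a left half-line where the $L^2$ norm of $u$ equals $\delta$, Young's inequality gives $\|m_2\|_{L^2}\le\delta\sup|m_1|/(2\kappa)$ and $\sup|m_2|\le\delta\sup|m_1|/\sqrt{8\kappa}$. The iterations therefore converge there if $\delta^2<4\kappa$, and the differential equation continues $m$ to all $x$. The function $m$ is holomorphic in $z$. It tends to $(1,0)^T$ as $x\to-\infty$, and also as $z\to+0$. Since
\begin{equation}
(|m|^2)_x=-2\kappa|m_2|^2, \label{mon}
\end{equation}
we have $0<|m|\le1$. For $z>0$, \eqref{mon} also shows that $\log|m(x,z)|$ and $\log|m(0,z)|$ differ by at most $|x|/z$. By \eqref{ah}, the number $\sigma_0=\sigma(m(x,\cdot))\le0$ is then independent of $x$. Letting $x\to-\infty$ in $|m(x,1)|\le e^{\sigma_0}$, we obtain $\sigma_0=0$.

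Let $(Ru)(x)=u(-x)$. If we take $\psi_-$ for the potential $Ru$, replace $x$ by $-x$ and interchange the two components, we get a solution $\psi_+$ for the potential $u$, with $e^{x/(2z)}\psi_+\to(0,1)^T$ as $x\to+\infty$. Put $\phi_\pm=\psi_\pm|_{x=0}$. We have proved that
\begin{equation}
|\phi_\pm|\le1,\qquad \log|\phi_\pm|=o(z). \label{phi}
\end{equation}
The scattering coefficient $a=\det(\phi_-,\phi_+)$ satisfies $|a|\le1$, and $a\to1$ as $z\to+0$. We define
\begin{equation}
\tau(u)=-\sigma(a)\in[0,\infty),\qquad X=\{u\in L^2:\ \tau(u)=0\}. \label{tau}
\end{equation}
In other words, $\tau$ is the largest number such that $|a(z)|\le e^{-\tau\re z}$. The potentials $u$ and $Ru$ have the same $a$, so $RX=X$. For $z>0$ the unit vectors $e_\pm=\phi_\pm/|\phi_\pm|$ are real, and
\begin{equation}
\log|\det(e_-,e_+)|=-\tau(u)z+o(z). \label{ang}
\end{equation}

There is a simple sufficient condition for $u\in X$. Suppose that the improper integrals $A_-=\int_{-\infty}^0u\,dx$ and $A_+=\int_0^\infty u\,dx$ converge. For $z>0$, let $\alpha/2$ be the polar angle of $\psi_-$, so that
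\[
\alpha_x=u-z^{-1}\sin\alpha,\qquad\alpha(-\infty)=0 .
\]
Given $0<\varepsilon<\pi/2$, choose $x_1<0$ such that $|\int_y^{y'}u\,dx|<\varepsilon$ for $y,y'\le x_1$. On $(-\infty,x_1]$ the function $|\alpha|$ cannot rise from $\varepsilon$ to $2\varepsilon$, because the term with $\sin\alpha$ opposes such a rise. Hence $|\alpha(0)-A_-|\le3\varepsilon+|x_1|/z$, and so $\alpha(0)\to A_-$ as $z\to+\infty$. The same argument for $Ru$ gives $\det(e_-,e_+)\to\cos\frac12(A_-+A_+)$. By \eqref{ang},
\begin{equation}
u\in X\quad\text{if}\quad\int_{-\infty}^\infty u\,dx\ \text{ converges and is not an odd multiple of }\pi. \label{area}
\end{equation}
In particular, $X$ contains all data $u=v_x$ of finite energy $\int(\frac12v_x^2+1-\cos v)\,dx$, since their integral is a multiple of $2\pi$. It also contains the set $\mathcal D$ of test functions with zero integral, which is dense in every $H^s$.

Now we find how $\tau$ changes along a solution. Let $T(x;t_2,t_1)$ be the propagator of $\psi_t=V\psi$ from $t_1$ to $t_2$. The matrix $2V/z$ is real, symmetric and traceless, and its norm is $|\zeta|$. Therefore $T$ is entire in $z$, and
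\begin{equation}
\det T=1,\qquad|T^{\pm1}|\le e^{\ell|\re z|/2},\qquad\ell=\Bigl|\int_{t_1}^{t_2}|\zeta|\,dt\Bigr|. \label{T}
\end{equation}
Let $Y(x,y)$ be the propagator of $\psi_x=U\psi$. It is absolutely continuous in $t$, and by the compatibility condition
\[
Y_t(x,y)=\int_y^xY(x,\xi)U_t(\xi)Y(\xi,y)\,d\xi=V(x)Y(x,y)-Y(x,y)V(y).
\]
Hence $T(x;t,0)\psi_-(x,0)$ solves $\psi_x=U\psi$ at time $t$. It tends to zero as $x\to-\infty$, so its Wronskian with $\psi_-(x,t)$ vanishes, and it equals $c(t)\psi_-(x,t)$. Thus
\[
c(t)m(x,t)=m(x,0)+\int_0^tV(x,t')\,c(t')m(x,t')\,dt'.
\]
As $x\to-\infty$, the vector $cm$ tends to $(c,0)^T$, and it stays bounded by \eqref{T}. Also $q(x,\cdot)\to h_-'$ weakly in $L^1$ on compact intervals, by \eqref{flux} and $|q|\le|\zeta|$. The first component becomes $c=1+\frac z2\int_0^th_-'c\,dt'$, whence $c=e^{zh_-/2}$. The solution $\psi_+$ is treated in the same way, and we arrive at
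\begin{equation}
T(0;t,0)\,\phi_\pm(0)=e^{\mp zh_\pm(t)/2}\phi_\pm(t), \label{evo}
\end{equation}
where $\phi_\pm(t)$ belong to the potential $u(t)$. Taking the determinant of these two vectors and using \eqref{norm}, we find
\begin{equation}
\tau(u(t))-\tau(u_0)=\tfrac12\bigl(h_-(t)-h_+(t)\bigr)=\tfrac14\bigl(\|u(t)\|^2-\|u_0\|^2\bigr). \label{cons}
\end{equation}
So the quantity conserved by every solution is $\|u\|^2-4\tau(u)$.

\subsection{Two properties of the fluxes}

The first property is that the flux at one infinity controls the solution everywhere. For all $x$ and all $t_1<t_2$,
\begin{equation}
\Bigl|\int_{t_1}^{t_2}w(x,t)\,dt\Bigr|\le d,\qquad d=2\max_{[t_1,t_2]}h_+-h_+(t_1)-h_+(t_2). \label{key}
\end{equation}
In particular, $|u(t_2)-u(t_1)|\le d$ almost everywhere. We prove this by estimating the growth of $T=T(0;t_2,t_1)$. Related uses of the growth of transfer matrices occur in Bennewitz's proof of the local Borg--Marchenko theorem \cite{Be} and in the work of Hambly and Lyons on developments of paths \cite{HL}.

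A translation in $x$ does not change $h_+$, so we may take $x=0$. Choose a partition $t_1=\theta_0<\dots<\theta_N=t_2$ such that $\int|\zeta|\,dt\le\varepsilon$ on each piece. For $z>0$, let $F_j$ be the rotation matrix whose first column is $e_+(\theta_j)$, and put $\rho_j=e^{-zh_+(\theta_j)/2}|\phi_+(\theta_j)|$. By \eqref{T} and \eqref{evo},
\[
F_j^{-1}T(0;\theta_j,\theta_{j-1})F_{j-1}=\begin{pmatrix}\rho_j/\rho_{j-1}&b_j\\0&\rho_{j-1}/\rho_j\end{pmatrix},\qquad|b_j|\le e^{\varepsilon z/2}.
\]
The product of these matrices is
\[
F_N^{-1}TF_0=\begin{pmatrix}\rho_N/\rho_0&b\\0&\rho_0/\rho_N\end{pmatrix},\qquad b=\sum_{j=1}^N\frac{\rho_0\rho_N}{\rho_{j-1}\rho_j}\,b_j .
\]
By \eqref{phi}, $\log\rho_j=-zh_+(\theta_j)/2+o(z)$, so every entry is at most $e^{(d+\varepsilon)z/2+o(z)}$ in modulus. Since $\varepsilon$ is arbitrary, \eqref{ah} gives $\sigma(T)\le d/2$. Conjugation by the rotation through $\pi/2$ changes the sign of $V$, and so it turns $T(z)$ into $T(-z)$. Hence $|T(z)|\le e^{d|\re z|/2}$ in the whole plane. By Bernstein's inequality \cite[Ch.~11]{Bo}, a scalar entire function with this bound has a derivative of modulus at most $d/2$ at $z=0$. Applying this to the matrix elements of $T$ between unit vectors, we get $|T_z(0)|\le d/2$. On the other hand, $|T_z(0)|=\frac12|\int_{t_1}^{t_2}w(0,t)\,dt|$ by \eqref{lax}. This proves \eqref{key}.

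The second property is that
\begin{equation}
h_++h_-\ \text{ is constant on every time interval on which }\ \tau(u(t))>0. \label{lock}
\end{equation}
Indeed, let $\tau_1=\tau(u(t_1))>0$, and let $t_2$ be so close to $t_1$ that $\ell<\tau_1$ in \eqref{T}. Take $e_\pm$ at time $t_1$. By \eqref{ang}, the vector $e_+$ lies within $e^{-\tau_1z+o(z)}$ of $e_-$ or of $-e_-$. Hence $|Te_+|$ and $|Te_-|$ differ by at most $e^{(\ell/2-\tau_1)z+o(z)}$. Each of them is at least $e^{-\ell z/2}$, so their ratio tends to $1$. But \eqref{phi} and \eqref{evo} give
\[
\log|Te_\pm|=\mp\tfrac12z\bigl(h_\pm(t_2)-h_\pm(t_1)\bigr)+o(z).
\]
Thus $h_++h_-$ has the same value at $t_1$ and $t_2$, and \eqref{lock} follows.

\subsection{The sine-Gordon flow}\label{s24}

Let us call a sine-Gordon solution for $t\ge0$ \emph{forward} if $h_+(t)=t$.

Two forward solutions $(u,w)$ and $(\tilde u,\tilde w)$ with the same data coincide. To see this, run the first one backwards from time $t$ to time $0$, and continue with the second one up to time $t$. The result is a solution on $[-t,t]$ with $h_+(t')=|t'|$, for which $d=0$ in \eqref{key}. Hence $\int_0^tw\,dt'=\int_0^t\tilde w\,dt'$ for all $x$ and $t$.

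If $u_0=0$ for $x>x_0$, we obtain a forward solution by solving \eqref{int} with this $x_0$ and $\zeta=1$. It has $u=0$ and $w=1$ for $x>x_0$. Such data are dense in $L^2$.

Next, let $(u^n,w^n)$ be any forward solutions with $u_0^n\to u_0$ in $L^2$. By \eqref{bal},
\[
\int_x^\infty u^n(t)^2dy+2\int_0^t\bigl(1-q^n(x,t')\bigr)dt'=\int_x^\infty(u_0^n)^2dy .
\]
Along a subsequence, $\zeta_n=w^n(0,\cdot)$ converges weakly-$*$ to some $\zeta$ with $|\zeta|\le1$. By stability, the solution given by $u_0$ and $\zeta$ satisfies
\[
0\le2\int_0^t\bigl(1-q(x,t')\bigr)dt'\le\int_x^\infty u_0^2\,dy .
\]
Hence $h_+(t)=t$. Then $1=h_+'\le|\zeta|\le1$, so this solution is forward.

Every $u_0\in L^2$ therefore has exactly one forward solution, which we denote by $S(t)u_0$. By uniqueness, $S$ is a semigroup, and the limit found above does not depend on the subsequence. Thus
\begin{equation}
S(t_n)u_0^n\to S(t)u_0\ \text{ in }L^2_{\rm loc}\quad\text{if}\quad u_0^n\to u_0\text{ in }L^2,\ \ t_n\to t . \label{loc}
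\end{equation}
By \eqref{cons} and $h_-'\le1$, the non-negative function $\tau(S(t)u_0)$ is continuous and does not increase. As long as it is positive, \eqref{lock} gives $h_-=-t$. Consequently,
\begin{equation}
\tau(S(t)u_0)=\max\bigl(\tau(u_0)-t,0\bigr). \label{taut}
\end{equation}

By \eqref{cons} and \eqref{taut}, a forward solution satisfies the second boundary condition $h_-=t$, for small or for all $t>0$, exactly when $u_0\in X$. The map $(u,w)\mapsto(u(-x,-t),\bar w(-x,-t))$ preserves \eqref{sys} and replaces $h_\pm(t)$ by $-h_\mp(-t)$. So, if we put $S(-t)=RS(t)R$ on $X$, then $S(t)u_0$ is a sine-Gordon solution for all real $t$, with $h_+=h_-=t$. It is forward from any initial moment. Hence $S(t)S(t')=S(t+t')$ on $X$ for $t\ge0$ and all $t'$, and reflection gives the same for $t\le0$. We have obtained the following result.

\begin{theorem}\label{t1}
For every $u_0\in L^2$ there is exactly one sine-Gordon solution on $t\ge0$ with $v_x(\cdot,0)=u_0$ and $\cos v\to1$ as $x\to+\infty$. Its derivative $v_x(\cdot,t)=S(t)u_0$ satisfies
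\begin{equation}
\|S(t)u_0\|^2=\|u_0\|^2-4\min\bigl(t,\tau(u_0)\bigr). \label{law}
\end{equation}
A solution with $\cos v\to1$ at both infinities exists, even for a short time, if and only if $u_0\in X$. It is then unique and defined for all real $t$, and $S(t)$ is a norm-preserving group on $X$.
\end{theorem}

\subsection{All solutions of the MVP equation}

Define $Pu=S(\tau(u))u$. By \eqref{taut} and \eqref{law}, $P$ maps $L^2$ onto $X$, fixes the points of $X$, and satisfies $\|Pu\|^2=\|u\|^2-4\tau(u)$. Since $|u_t|\le1$ along sine-Gordon solutions, we also have $|u-Pu|\le\tau(u)$ almost everywhere.

Let $(u,w)$ be an arbitrary solution. Fix $t>0$ (negative times are handled by running the solution backwards), and take $c\ge\max_{[0,t]}h_+$. We join three solutions:
\begin{itemize}
\item the forward solution with data $u_0$, run backwards from time $c$ to time $0$;
\item the given solution on $[0,t]$;
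\item the forward solution with data $u(t)$, followed for the time $c-h_+(t)$.
\end{itemize}
Up to an additive constant, the flux at $+\infty$ of the joined solution starts at $c$, ends at $c$, and never exceeds $c$. Hence $d=0$ in \eqref{key}, and
\[
S(c)u_0=S\bigl(c-h_+(t)\bigr)u(t).
\]
For large $c$ this can be written as
\[
S\bigl(c-\tau(u_0)\bigr)Pu_0=S\bigl(c-h_+(t)-\tau(u(t))\bigr)Pu(t).
\]
The group property on $X$ and \eqref{cons} now give
\begin{equation}
Pu(t)=S(h(t))Pu_0,\qquad h=\tfrac12(h_++h_-). \label{gen}
\end{equation}

Suppose that $\|u(t)\|$ is constant. Then $h_+=h_-=h$ and $\tau(u(t))$ is constant, by \eqref{cons}. The number $d$ in \eqref{key} is at most $\int_{t_1}^{t_2}|h'|\,dt$, so $|\zeta|\le|h'|$ almost everywhere. Together with $|h'|\le|\zeta|$ this gives $h'^2=g$. If $u_0\notin X$, then $h=0$ by \eqref{lock}, and the solution is stationary. If $u_0\in X$, then \eqref{gen} says that $u(t)=S(h(t))u_0$.

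Conversely, let $u_0\in X$, and let $h$ be locally absolutely continuous with $h(0)=0$. A change of variable in \eqref{int} shows that $S(h(t))u_0$ is a solution, with $w=h'(t)e^{iv(x,h(t))}$. We have thus found the global form of \eqref{av}.

\begin{theorem}\label{t2}
Let $u_0\in L^2$, and let $v$ be the sine-Gordon solution with $v_x(\cdot,t)=S(t)Pu_0$, $t\in\R$. Every solution of the MVP equation with data $u_0$ satisfies \eqref{gen} and
\begin{equation}
\bigl\|u(\cdot,t)-v_x(\cdot,h(t))\bigr\|_{L^\infty}\le\tau(u(t))=\tfrac14\bigl(\|u(t)\|^2-\|Pu_0\|^2\bigr). \label{est}
\end{equation}
If $u_0\in X$, the solutions which conserve the $L^2$ norm are exactly $u=v_x(x,h(t))$, where $h$ is any locally absolutely continuous function with $h(0)=0$. If $u_0\notin X$, the only such solution is $u=u_0(x)$.
\end{theorem}

As an example, take $u_0=0$ and $\zeta=i$. By uniqueness, this solution is invariant under $v\mapsto v(\lambda x,t/\lambda)$, $\lambda>0$, and under $v\mapsto\pi-v(-x,t)$. For $t\ge0$ it is therefore one of the well-known self-similar solutions of Painlev\'e~III type (see \cite{LM}):
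\[
v=\omega(xt),\qquad\xi\omega''+\omega'=\sin\omega,\qquad\omega(-\xi)=\pi-\omega(\xi).
\]
By \eqref{bal}, $h_+(t)=-\frac t2\int_0^\infty\omega'^2d\xi$. Then \eqref{key} and $|h_+'|\le1$ force $h_+=-t$. So $\|u(t)\|^2=4t$ and $\tau(u(t))=t$; the presence of the singular factor agrees with \cite{BLM}. Since $u(0,t)=t$, equality holds in \eqref{est}.

The function $\frac12\xi\omega'^2+1+\cos\omega$ has the derivative $-\frac12\omega'^2$, so it decreases from $1$ to $0$ on $[0,\infty)$. Hence $\omega(+\infty)=\pi$ and $\omega(-\infty)=0$. The profile $\omega'$ thus has integral $\pi$ and lies outside $X$, which shows that the exception in \eqref{area} cannot be dropped. By smoothing, $\omega'$ belongs to every $H^s$, and by \eqref{law} its forward solution vanishes identically from $t=1$ on.

\subsection{Dependence on the data}

Let $u_0^n\to u_0$ in $H^s$, $s\ge0$, and let $0\le t_n\to t$. By \eqref{loc} and \eqref{law}, $S(t_n)u_0^n$ tends to $S(t)u_0$ weakly in $L^2$.

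If $u_0\in X$, then
\[
\limsup_{n\to\infty}\|S(t_n)u_0^n\|\le\|u_0\|=\|S(t)u_0\| .
\]
The convergence is therefore strong in $L^2$ and, by smoothing, in $H^s$. For data in $X$, reflection extends this to negative times.

If $u_0\notin X$ and $t>0$, take $u_0^n\in\mathcal D$. Then
\[
\|S(t)u_0^n\|=\|u_0^n\|\to\|u_0\|>\|S(t)u_0\| ,
\]
so no subsequence of $S(t)u_0^n$ converges in $L^2$. In particular, no other choice of a solution with data $u_0$ could restore continuity.

It remains to see that such data are dense. Let $u_0\in\mathcal D$ be supported in $(x_-,x_+)$. Consider the solution $u$ with data $u_0$ and constant $\zeta=e^{i\beta}$. It is continuous, and
\[
u(x_\pm,t)=t\sin\Bigl(\beta+\int_0^{x_\pm}u_0\,dx\Bigr)+o(t),\qquad t\to+0 .
\]
We choose $\beta$ so that both sines are non-zero. If $u(t)\in X$, then $u(t)=S(h(t))u_0$ by \eqref{gen}. By Section~\ref{s24}, this function vanishes at $x_+$ when $h(t)\ge0$, and at $x_-$ when $h(t)\le0$. Hence $u(t)\notin X$ for all small $t>0$, while $u(t)\to u_0$ in $H^s$ as $t\to0$. Since the points of continuity of any map between metric spaces form a $G_\delta$ set, we have proved our last result.

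\begin{theorem}\label{t3}
Let $s\ge0$ and $t>0$. The map $S(t)\colon H^s\to H^s$ is continuous at $u_0$ if and only if $\tau(u_0)=0$. The set $X\cap H^s$ is a dense $G_\delta$ subset of $H^s$, and the group $S$ acts on it continuously, jointly in time and data. The complement of this set is dense in $H^s$ as well.
\end{theorem}

\section{Conclusion}

For real data in $L^2(\R)$, the relation between the MVP equation, understood as \eqref{sys}, and the sine-Gordon equation is decided by the single number $\tau(u_0)$. If $\tau(u_0)=0$, which holds for generic data and for all data of finite energy, then every norm-conserving solution is given by the formula \eqref{av} of \cite{S} for all $x$ and $t$, across the zeros of $u$ and $g$, with one $v$ determined by $u_0$. If $\tau(u_0)>0$, every non-stationary solution changes the norm. The solutions which change the norm obey \eqref{gen} and the sharp estimate \eqref{est}.

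For the light-cone sine-Gordon equation itself, existence and uniqueness of the forward solution require no smallness, no weighted decay, no integral constraint and no spectral assumption. This problem is globally well posed on the invariant residual subset $X\cap H^s$ of each $H^s$, $s\ge0$, but on no non-empty open subset of $H^s$.

\end{document}
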